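\documentclass{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\cms}{{\bf cms}}
\newcommand{\cmms}{{\bf cmms}}
\newcommand{\cpw}{{\bf cpw}}
\newcommand{\obs}{{\bf obs}}
\newcommand{\cost}{{\bf cost}}
\newcommand{\p}{{\bf p}}
\newcommand{\G}{{\cal G}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\begin{frontmatter}

\title{Contraction Obstructions for Connected Graph Searching\\ with Three or More Searchers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Best, Gupta, Thilikos and Zoros proved that, for $k=2$, the graphs of connected mixed search number at most $k$ and the graphs of connected monotone mixed search number at most $k$ have the same contraction obstruction set, and that this set is finite. We determine the exact range of both statements. The obstruction sets are finite if and only if $k\leq 2$, and the same holds for connected pathwidth. For every $k\geq 3$ we construct infinitely many graphs of treewidth 2 that are obstructions for all three parameters. The two search classes coincide if and only if $k\leq 4$. For $k\geq 5$, the largest connected monotone mixed search number of a graph with connected mixed search number at most $k$ lies between $2k-4$ and $2k-2$.
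\end{abstract}

\end{frontmatter}

\section{Introduction}

In {\em mixed searching}~\cite{BS}, a team of searchers has to clear a graph of an invisible and arbitrarily fast fugitive. The edges that may hide the fugitive are {\em contaminated} and the others are {\em clean}. Initially every edge is contaminated and no vertex is occupied. A {\em search} is a finite sequence of the following moves.
\begin{itemize}
\item[] ${\sf p}(v)$: place a searcher on the vertex $v$.
\item[] ${\sf r}(v)$: remove a searcher from the vertex $v$.
\item[] ${\sf s}(u,v)$: slide a searcher from $u$ to $v$ along the edge $uv$, cleaning this edge.
\item[] ${\sf c}(u,v)$: clean the edge $uv$, provided that $u$ and $v$ are both occupied.
\end{itemize}
After each move, as long as some unoccupied vertex is incident with both a clean and a contaminated edge, the clean edge is {\em recontaminated}. A search is {\em complete} if it ends with all edges clean. It is {\em monotone} if no edge is ever recontaminated, and {\em connected} if after every move the clean edges form a connected (possibly empty) subgraph. Connected searching is studied systematically in~\cite{Barriere}.

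\paragraph{Connected search numbers}

For a connected graph $G$, let $\cms(G)$ be the least $k$ such that some complete connected search of $G$ never has more than $k$ searchers on the graph. Define $\cmms(G)$ in the same way for searches that are also monotone. The {\em connected pathwidth} $\cpw(G)$ is the least width of a path decomposition in which every initial sequence of bags induces a connected subgraph~\cite{Dereniowski}.

Without the connectivity demand, recontamination never saves a searcher~\cite{BS}. With it, Yang, Dyer and Alspach~\cite{YDA} showed that it can save arbitrarily many. Their examples are for edge searching (no {\sf c}-moves) and are built from large cliques. On the other hand, Dereniowski~\cite{Dereniowski} proved that $\cpw(G)\leq 2\,{\bf pw}(G)+1$, where ${\bf pw}$ is pathwidth. Hence the saving is at most a factor of 2, up to an additive constant.

In our description a move cleans at most one edge, so connectivity is demanded edge by edge. This is the convention of the connected expansions with which the results of~\cite{BGTZ} are derived. The informal rules in~\cite{BGTZ} can also be read as cleaning, within the same move, every edge whose endpoints are both occupied. The two readings differ slightly: the tree formed by three claws sharing a leaf needs three searchers under the first and two under the second. Our infinite families and our lower bounds are valid under both (Remark~\ref{rem:rules}). The other statements are proved for the rules given above.

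\paragraph{Obstructions}

For a parameter $\p$ and an integer $k\geq 1$, let $\G[\p,k]$ be the class of connected graphs $G$ with $\p(G)\leq k$. Its {\em obstruction set} $\obs(\G[\p,k])$ consists of the connected graphs outside the class all of whose proper contractions are in the class. Contraction is not a well-quasi-order, so this set need not be finite.

Best, Gupta, Thilikos and Zoros~\cite{BGTZ} proved that $\obs(\G[\cms,2])$ equals $\obs(\G[\cmms,2])$ and is finite, and they listed 177 graphs. For $k\geq 3$ they left finiteness open, and showed that $\obs(\G[\cmms,k])$ has at least doubly exponential size. Kant\'e, Paul and Thilikos~\cite{KPT} raised the finiteness question for connected pathwidth, where a positive answer would have given another proof that the parameter is fixed parameter tractable. For a different parameter, connected treewidth, the obstruction sets are infinite for all $k\geq 2$, as shown by Adler, Paul and Thilikos~\cite{APT}.

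\paragraph{Our results}

We settle the finiteness question for every $k$.

\begin{theorem}\label{thm:finite}
Let $\p\in\{\cms,\cmms,\cpw\}$. The set $\obs(\G[\p,k])$ is finite if and only if $k\leq 2$. For every $k\geq 3$, infinitely many graphs of treewidth $2$ belong to all three obstruction sets.
\end{theorem}

The finite cases for $\cms$ and $\cmms$ are due to~\cite{BGTZ}. Our proof of finiteness is independent of theirs and also covers $\cpw$, but it does not produce a list. The infinite families come from a five-vertex gadget between two terminals. It is easy to clean once both terminals are guarded, it cannot be crossed from the first terminal to the second, and contracting any of its edges opens a crossing.

We also determine how far the other half of the theorem of~\cite{BGTZ} extends.

\begin{theorem}\label{thm:equal}
$\G[\cms,k]=\G[\cmms,k]$ if and only if $k\leq 4$.
\end{theorem}

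Thus the two obstruction sets are still equal for $k=3$ and $k=4$, where they are infinite. For $k\geq 5$ no set of forbidden contractions characterises both classes. In that range we bound the price of monotonicity to within two searchers.

\begin{theorem}\label{thm:price}
Let $k\geq 5$. If $\cms(G)\leq k$, then $\cmms(G)\leq 2k-2$. There is a graph $G_k$ with $\cms(G_k)\leq k$ and $\cmms(G_k)\geq\cpw(G_k)\geq 2k-4$.
\end{theorem}

We do not determine which of $2k-4$, $2k-3$ and $2k-2$ is the exact maximum. The graphs $G_k$ also show that the factor 2 is best possible for edge searching (Corollary~\ref{cor:edge}).

\section{Preliminary Definitions and Results}

Unless stated otherwise, graphs are finite, simple and connected. The one-vertex graph belongs to all the classes above, so in statements about our parameters we assume that graphs have an edge. A vertex set is {\em connected} if it is empty or induces a connected subgraph. We write $S+v$ for $S\cup\{v\}$ and $S-v$ for $S\setminus\{v\}$.

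\subsection{Orderings}

The {\em boundary} $\partial S$ of $S\subseteq V(G)$ is the set of vertices of $S$ that have a neighbour outside $S$. For $v\in S$ we put $\cost(S,v)=|\partial S\cup\{v\}|$.

Let $\langle v_1,\ldots,v_n\rangle$ be an ordering of a set $Y\subseteq V(G)$, with {\em prefixes} $S_i=\{v_1,\ldots,v_i\}$. Its $i$-th {\em step} adds $v_i$ and costs $\cost(S_i,v_i)$. The {\em cost} of the ordering is the largest cost of a step. Its {\em width} is $\max_i|\partial S_i|$, which is at most its cost. The ordering is {\em connected} if all its prefixes are connected. An ordering of $G$ is an ordering of $V(G)$.

\begin{lemma}\label{lem:submod}
Let $U,W\subseteq V(G)$ and $v\in U$.
\begin{itemize}
\item[a)] If $v\in W$, then $\cost(U\cap W,v)+|\partial(U\cup W)|\leq\cost(U,v)+|\partial W|$.
\item[b)] If $v\notin W$, then $|\partial(U\cap W)|+\cost(U\cup W,v)\leq\cost(U,v)+|\partial W|$.
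\end{itemize}
\end{lemma}

\begin{proof}
A vertex in one of $\partial(U\cap W)$ and $\partial(U\cup W)$ is in at least one of $\partial U$ and $\partial W$. A vertex in both of the former sets is in both of the latter. So no vertex other than $v$ contributes more to the left side than to the right side. The vertex $v$ contributes 1 to each cost. In a), $v\in\partial(U\cup W)$ implies $v\in\partial W$. In b), $v\notin\partial(U\cap W)$.
\end{proof}

\subsection{Crusades}

The following notion is a connected vertex version of the crusades of Bienstock and Seymour~\cite{BS}. A {\em crusade} of $G$ is a sequence $\langle X_0,\ldots,X_m\rangle$ of connected vertex sets with $X_0=\emptyset$, $X_m=V(G)$ and $|X_i\setminus X_{i-1}|\leq 1$ for all $i\geq 1$. Its {\em width} is $\max_i|\partial X_i|$. It is a {\em $k$-crusade} if its width is at most $k$ and, for each $i\geq1$, either $X_i\subseteq X_{i-1}$, or $X_i=X_{i-1}+v$ for a vertex $v$ with $\cost(X_i,v)\leq k$. The empty set and the prefixes of a connected ordering of $G$ form a crusade.

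\begin{lemma}\label{lem:dictionary}
For every graph $G$ the following hold.
\begin{itemize}
\item[a)] If $\cms(G)\leq k$, then $G$ has a $k$-crusade.
\item[b)] $\cmms(G)$ is the least cost of a connected ordering of $G$.
\item[c)] $\cpw(G)$ is the least width of a connected ordering of $G$.
\end{itemize}
In particular, $\cms(G)\leq\cmms(G)$ and $\cpw(G)\leq\cmms(G)$.
\end{lemma}

\begin{proof}
a) In a complete connected search with $k$ searchers, follow the set $X$ of endpoints of clean edges. It is connected. Each vertex of $\partial X$ is incident with a clean and a contaminated edge, and is therefore occupied.

Suppose that a move changes $X$ into $X'\not\subseteq X$. Then it cleans an edge $uv$ that stays clean. The move can only have vacated an endpoint of $uv$, and recontamination through that endpoint would have reached $uv$. Hence nothing is recontaminated and $X'=X\cup\{u,v\}$. Choose the names so that $v$ is occupied after the move.

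If $v\notin X$, then $\cost(X',v)\leq k$. In this case either $u\in X$, or $X=\emptyset$ and we insert $\{u\}$ between $X$ and $X'$. If $v\in X$, then $X'=X+u$. For either type of move, $\partial X+u$ was occupied before the move, and this set contains $\partial X'$. Hence $\cost(X',u)\leq k$.

b) If the search in a) is monotone, the sets increase and we obtain a connected ordering of cost at most $k$. Conversely, given such an ordering, place a searcher on its first vertex. Suppose that the clean edges are those of $G[S]$ for a prefix $S$, that the occupied vertices are those of $\partial S$, and that $v$ is the next vertex. If $|\partial S|<k$, place a searcher on $v$. Otherwise, since $\cost(S+v,v)\leq k$, some $u\in\partial S$ has $v$ as its only neighbour outside $S$, and we play ${\sf s}(u,v)$. Then clean the remaining edges between $v$ and $S$ and remove the searchers outside $\partial(S+v)$.

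c) Given a connected ordering, the sets $\partial S_{i-1}+v_i$, with $S_0=\emptyset$, are the bags of a connected path decomposition. Conversely, given a connected path decomposition, list the vertices bag by bag, keeping the prefixes connected. Then $\partial S_{i-1}+v_i$ lies in the first bag that contains $v_i$.
\end{proof}

\begin{remark}\label{rem:rules}
Suppose that edges with two occupied endpoints become clean automatically. The searches constructed in this paper remain valid. Moreover, a connected search with $k$ searchers still gives a crusade of width at most $k$, which is increasing if the search is monotone, and this is all that our lower bounds use. Indeed, all edges cleaned by one move are incident with the vertex $v$ that receives a searcher. So the vertices of $X'\setminus X$ other than $v$ are leaves of the clean subgraph attached to $v$. We may pass from $X$ to $X'$ minus these leaves and then add the leaves one at a time. The boundary of each intermediate set is occupied after the move.
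\end{remark}

\subsection{Contractions}

We write $G/e$ for the graph obtained by contracting the edge $e$ and deleting parallel edges. The next lemma is known~\cite{BGTZ,KPT}.

\begin{lemma}\label{lem:closed}
Contracting an edge does not increase $\cmms$ or $\cpw$.
\end{lemma}

\begin{proof}
Take a connected ordering of $G$ and an edge $uv$, where $u$ precedes $v$. Delete $v$ from the ordering and replace $u$ by the new vertex. Each prefix of the new ordering is the image of the old prefix with the corresponding last vertex. It is therefore connected, and its boundary lies in the image of the old boundary.
\end{proof}

\subsection{Rooted graphs}

A {\em rooted graph} is a pair $(H,a)$ with $a\in V(H)$. When an edge at $a$ is contracted, the new vertex becomes the root. A crusade or an ordering of $H$ is {\em from $a$} if all its non-empty sets, or prefixes, contain $a$. The {\em rooted cost} of an ordering of $H$ is $\max_i|\partial S_i\cup\{v_i,a\}|$.

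\begin{lemma}\label{lem:two}
Let $G$ be obtained from two disjoint rooted graphs by identifying their roots into a vertex $a$. If $G$ has a crusade (a connected ordering) of width at most $k$, then one of the two graphs has a crusade (a connected ordering) from $a$ of width at most $k$.
\end{lemma}

\begin{proof}
Let $X_t$ be the last set of the crusade that avoids $a$. Being connected, it is disjoint from one of the two graphs, say $H$. The sets $X_i\cap V(H)$, $i\geq t$, form a crusade of $H$ from $a$, and the boundary of $X_i\cap V(H)$ in $H$ is contained in $\partial X_i$. If the sets $X_i$ increase, so do these.
\end{proof}

\section{Obstructions for Three or More Searchers}\label{sec:infinite}

We call a graph $G$ {\em $k$-critical} if every crusade of $G$ has width greater than $k$ and, for every edge $e$, the graph $G/e$ has a connected ordering of cost at most $k$. By Lemmata~\ref{lem:dictionary} and~\ref{lem:closed}, a $k$-critical graph belongs to $\obs(\G[\p,k])$ for each $\p\in\{\cms,\cmms,\cpw\}$. We construct infinitely many such graphs for every $k\geq 3$.

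\subsection{The case $k=3$}

A {\em link} between two vertices $a$ and $b$ is a path $x_1x_2x_3x_4x_5$ in which $x_3$ is joined to $a$ and the other four vertices are joined to $b$ (Figure~\ref{fig:link}). For $r\geq 2$, let $H_r$ consist of $a$, $b$ and $r$ disjoint links between them, rooted at $a$. Suppressing vertices of degree 2 and merging parallel edges reduces each link to an edge $ab$, so $H_r$ has treewidth 2.

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[v/.style={circle,draw,inner sep=1pt,minimum size=6mm}]
\node[v] (a) at (0,1.2) {$a$};
\node[v] (b) at (0,-1.3) {$b$};
\node[v] (x1) at (-2.8,0) {$x_1$};
\node[v] (x2) at (-1.4,0) {$x_2$};
\node[v] (x3) at (0,0) {$x_3$};
\node[v] (x4) at (1.4,0) {$x_4$};
\node[v] (x5) at (2.8,0) {$x_5$};
\draw (x1)--(x2) (x2)--(x3) (x3)--(x4) (x4)--(x5) (a)--(x3);
\draw (b)--(x1) (b)--(x2) (b)--(x4) (b)--(x5);
\end{tikzpicture}
\end{center}
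\caption{A link between $a$ and $b$.}
\label{fig:link}
\end{figure}

\begin{lemma}\label{lem:hard}
Every crusade of $H_r$ from $a$ has width at least $4$.
\end{lemma}

\begin{proof}
Suppose that some crusade from $a$ has width at most 3. Let $X'$ be its first set that contains $b$, and let $X$ be the preceding set. Then $a\in X'-b\subseteq X$. Since $X'$ contains a path from $a$ to $b$, we may assume by symmetry that it contains the vertices $x_3$ and $x_2$ of some link $x_1\cdots x_5$. Let $Q$ be the vertex set of another link.

As $b\notin X$, every neighbour of $b$ in $X$ belongs to $\partial X$. Thus $\partial X$ contains $x_2$. It contains $x_4$ if $x_4\in X$, and $x_3$ otherwise. It also contains a vertex of $Q+a$, since there is a path from $a$ to $b$ through $Q$. These three vertices exhaust $\partial X$. Hence $x_1,x_5\notin X$. Also $Q\not\subseteq X$, because $Q$ contains four neighbours of $b$.

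It follows that $x_1,x_5\notin X'$ and $Q\not\subseteq X'$. So $\partial X'$ contains $b$ and $x_2$, which are adjacent to $x_1$. It contains $x_4$ if $x_4\in X'$, and $x_3$ otherwise. Finally, it contains a vertex of the connected set $Q+a$. This gives $|\partial X'|\geq 4$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:easy}
The following hold.
\begin{itemize}
\item[a)] $H_r$ has a connected ordering from $a$ of rooted cost at most $4$.
\item[b)] $H_r$ has a connected ordering of rooted cost at most $3$.
\item[c)] For every edge $e$, the graph $H_r/e$ has a connected ordering from $a$ of rooted cost at most $3$.
\end{itemize}
\end{lemma}

\begin{proof}
Once a prefix consists of $a$, $b$ and some whole links, a further link can be added in the order $x_1,\ldots,x_5$. The step that adds $x_i$ has its boundary in $\{a,b,x_i\}$. So it suffices to order $a$, $b$ and one link, which in c) is the link containing $e$. Up to the symmetry of the link, the following table covers all cases.
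\begin{center}
\begin{tabular}{lllc}
 & contraction & ordering & rooted cost\\ \hline
a) & none & $a,x_3,x_2,b,x_1,x_4,x_5$ & 4\\
b) & none & $b,x_1,x_2,x_3,a,x_4,x_5$ & 3\\
c) & $x_1$ into $x_2$ or into $b$ & $a,x_3,x_2,b,x_4,x_5$ & 3\\
 & $x_2$ into $x_3$ & $a,x_3,x_1,b,x_4,x_5$ & 3\\
 & $x_2$ into $b$ & $a,x_3,b,x_4,x_5,x_1$ & 3\\
 & $x_3$ into $a$ & $a,x_2,b,x_1,x_4,x_5$ & 3
\end{tabular}
\end{center}
Each row is checked directly from the definition of a link.
\end{proof}

\begin{corollary}\label{cor:three}
For all $r,s\geq 2$, the graph obtained from $H_r$ and $H_s$ by identifying their roots is $3$-critical.
\end{corollary}

\begin{proof}
By Lemmata~\ref{lem:two} and~\ref{lem:hard}, it has no crusade of width at most 3. Suppose that an edge $e$ is contracted, say in $H_s$. Order $H_r$ by Lemma~\ref{lem:easy}.b, and then order the remaining vertices by Lemma~\ref{lem:easy}.c.
\end{proof}

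\subsection{Branches}

To pass to larger $k$ we use the branch construction of~\cite[Section 4]{BGTZ}, with the graphs $H_r$ as its starting point. We give the proof, since we need it for non-monotone searches as well. A rooted graph $(H,a)$ is a {\em $k$-branch} if
\begin{itemize}
\item[(B1)] every crusade of $H$ from $a$ has width greater than $k$;
\item[(B2)] for every edge $e$, the graph $H/e$ has a connected ordering from its root of cost at most $k$;
\item[(B3)] $H$ has a connected ordering from $a$ of rooted cost at most $k+1$.
\end{itemize}
By Lemmata~\ref{lem:hard} and~\ref{lem:easy}, every $H_r$ is a 3-branch. The {\em join} of disjoint rooted graphs is obtained by adding a new root $u$ adjacent to all the old roots.

\begin{lemma}\label{lem:join}
The join of two $k$-branches is a $(k+1)$-branch. The join of three $k$-branches is $(k+1)$-critical.
\end{lemma}

\begin{proof}
Let $J$ be the join of the $k$-branches $(F_1,a_1)$ and $(F_2,a_2)$. Consider a crusade of $J$ from $u$. Starting it at its last empty set, we may assume that $u\in X_i$ for all $i\geq 1$. Let $X_t$ be the first set that contains one of $V(F_1)$ and $V(F_2)$, say $V(F_1)$. Only one vertex is added at a time, so none of $X_1,\ldots,X_t$ contains $V(F_2)$. Each of these sets therefore has a boundary vertex in $V(F_2)+u$. The sets $X_i\cap V(F_1)$, $i\leq t$, form a crusade of $F_1$ from $a_1$, so one of them has more than $k$ boundary vertices in $F_1$. This proves (B1) for $J$.

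For (B2), by symmetry $e$ is an edge of $F_1$ or $e=ua_1$. In the first case, list $u$ and then $F_1/e$ by (B2). In the second case, list $F_1$ by (B3). In both cases the steps so far cost at most $k+1$. Finish with $F_2$, ordered by (B3); the root of $J/e$ leaves the boundary as soon as $a_2$ is added. For (B3), list $u$ and then $F_1$ and $F_2$, each by (B3).

Now let $G$ be the join of $F_1$, $F_2$ and a third $k$-branch $F_3$. In a crusade of $G$, the last set that avoids $u$ is disjoint from two of the branches, say $F_1$ and $F_2$. From that set on, the intersections with $V(J)$ form a crusade of $J$ from $u$. Hence the width is greater than $k+1$. If an edge $e$ of $G$ is contracted, we may assume that $e\in E(J)$. List $F_3$ by (B3), and then $J/e$ by (B2). This connected ordering has cost at most $k+1$.
\end{proof}

\begin{corollary}\label{cor:infinite}
For every $k\geq 3$ there are infinitely many $k$-critical graphs of treewidth $2$.
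\end{corollary}

\begin{proof}
For $k=3$, use Corollary~\ref{cor:three}. By induction and Lemma~\ref{lem:join}, for every $k\geq 3$ there are arbitrarily large $k$-branches whose blocks are single edges and graphs $H_r$. The join of three of them is $(k+1)$-critical.
\end{proof}

\section{Finiteness for $k\leq 2$}\label{sec:finite}

In this section $\p\in\{\cmms,\cpw\}$ and $k\leq 2$. We show that $\G[\p,k]$ is closed under a relation that is weaker than contraction and is a well-quasi-order.

\subsection{Deleting chords}

An edge $e=ab$ of $G$ is a {\em chord} if $G-e$ has a cycle through $a$ and $b$.

\begin{lemma}\label{lem:chord}
If $\p(G)\leq k$ and $e$ is a chord of $G$, then $\p(G-e)\leq k$.
\end{lemma}

\begin{proof}
Take a connected ordering that certifies $\p(G)\leq k$ as in Lemma~\ref{lem:dictionary}. Its width is at most 2, and deleting $e$ increases neither its width nor its cost. Let $e=ab$, where $a$ precedes $b$, and let $S$ be the prefix before $b$. If $b$ has a neighbour in $S-a$, then the ordering is connected in $G-e$ and we are done. Assume that it has none.

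Let $P_1$ and $P_2$ be internally disjoint paths from $a$ to $b$ in $G-e$. The neighbour of $b$ on $P_i$ is an internal vertex of $P_i$, so it is not in $S$. Hence $\partial(S+b)$ contains $b$ and, for $i=1,2$, the last vertex of $P_i$ that lies in $S$. These two last vertices must coincide, so both are $a$. Thus $k=2$, $\partial(S+b)=\{a,b\}$, and $S$ contains no internal vertex of $P_1$ or $P_2$.

Let $x$ be the first vertex in the ordering that is internal to one of the two paths. Because of the other path, $a$ and $b$ lie in the boundary of every prefix from $S+b$ up to the one that ends with $x$. All these prefixes therefore have boundary exactly $\{a,b\}$. The step that adds $x$ costs 3, which is impossible if $\p=\cmms$.

So $\p=\cpw$. The vertex $x$ has no later neighbour, and its earlier neighbours lie in $\{a,b\}$. Hence its neighbours are exactly $a$ and $b$. Move $x$ to the position just before $b$. The new ordering is connected in $G-e$. Since $\partial S=\{a\}$, we have $\partial(S+x)\subseteq\{a,x\}$. The other prefixes that have changed have their boundaries in $\{a,b\}$.
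\end{proof}

\subsection{A well-quasi-order}

Blocks include bridges, and the one-vertex graph is its own block. For rooted graphs we write $(H,s)\sqsubseteq(G,r)$ if there is a surjection $\phi:V(G)\to V(H)$ with $\phi(r)=s$ such that
\begin{itemize}
\item[1.] $\phi^{-1}(v)$ is connected for every $v\in V(H)$,
\item[2.] every edge of $H$ is the image of an edge of $G$, and
\item[3.] the vertex set of each block of $G$ is mapped into a block of $H$.
\end{itemize}
Such maps compose, so $\sqsubseteq$ is a quasi-order. We use the labelled form of the Graph Minor Theorem.

\begin{proposition}[{Robertson and Seymour~\cite[(1.7)]{RS}}]\label{prop:rs}
Let $B_1,B_2,\ldots$ be graphs whose vertices are labelled by elements of a well-quasi-order. Then there are $i<j$ and disjoint connected sets $\beta(v)\subseteq V(B_j)$, $v\in V(B_i)$, with the following properties. For every edge $uv$ of $B_i$, some edge of $B_j$ joins $\beta(u)$ to $\beta(v)$. Each $\beta(v)$ contains a vertex whose label is at least the label of $v$.
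\end{proposition}

The next proof is the minimal bad sequence argument of Nash-Williams~\cite{NW}. It is applied to blocks as in Kami\'nski, Raymond and Trunck~\cite[Lemma 2]{KRT}, who follow~\cite{FHR}.

\begin{lemma}\label{lem:wqo}
Rooted graphs are well-quasi-ordered by $\sqsubseteq$.
\end{lemma}

\begin{proof}
Call an infinite sequence {\em bad} if no term is $\sqsubseteq$ a later one. Suppose that there is a bad sequence $(G_i,r_i)$, and choose its terms in turn with as few vertices as possible. Each $G_i$ has at least two vertices.

We define the {\em pieces} of $G_i$. If $r_i$ is a cut-vertex, they are the graphs induced by $r_i$ and one component of $G_i-r_i$, rooted at $r_i$. Otherwise $r_i$ lies in a unique block $B_i$, and the piece at $v\in V(B_i)$ is the component of $G_i-E(B_i)$ that contains $v$, rooted at $v$. Each piece of $G_i$ has fewer vertices than $G_i$. It is also $\sqsubseteq(G_i,r_i)$, as we see by mapping all other vertices to its root.

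The set of all pieces is well-quasi-ordered. Otherwise take a bad sequence of pieces, and start it at a piece of $G_i$ with $i$ as small as possible. Putting $(G_1,r_1),\ldots,(G_{i-1},r_{i-1})$ in front gives a bad sequence, against the choice of $G_i$.

Suppose that infinitely many $r_i$ are cut-vertices. By Higman's lemma~\cite{Higman}, for some $i<j$ the pieces of $G_i$ are $\sqsubseteq$ distinct pieces of $G_j$. Combine the corresponding maps and send the remaining pieces of $G_j$ to $r_i$. This shows that $(G_i,r_i)\sqsubseteq(G_j,r_j)$.

Otherwise $B_i$ is defined for infinitely many $i$. Label each $v\in V(B_i)$ by its piece and by a bit recording whether $v=r_i$, where bits are compared by equality. Take $i<j$ and $\beta$ from Proposition~\ref{prop:rs}, and enlarge the sets $\beta(v)$ to a partition of $V(B_j)$ into connected sets. Let $w_v\in\beta(v)$ have label at least that of $v$. In particular, $w_{r_i}=r_j$. Map the piece at $w_v$ onto the piece at $v$ by a map certifying $\sqsubseteq$, and map the pieces at the other vertices of $\beta(v)$ to $v$. Then $B_j$ is mapped into $B_i$, every other block is mapped into a block, and again $(G_i,r_i)\sqsubseteq(G_j,r_j)$. Both cases contradict badness.
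\end{proof}

\begin{corollary}\label{cor:finite}
For $\p\in\{\cmms,\cpw\}$ and $k\leq 2$, the set $\obs(\G[\p,k])$ is finite.
\end{corollary}

\begin{proof}
Otherwise choose obstructions with strictly increasing numbers of vertices, and root them arbitrarily. By Lemma~\ref{lem:wqo}, two of them satisfy $H\sqsubseteq G$ and $|V(H)|<|V(G)|$. Contracting the sets $\phi^{-1}(v)$ gives a proper contraction $G'$ of $G$, so $\p(G')\leq k$. The graph $H$ is a spanning subgraph of $G'$. By condition 3, an edge of $G'$ that is not in $H$ joins two non-adjacent vertices of one block of $H$, and these lie on a cycle of $H$. Deleting such edges one at a time, we get $\p(H)\leq k$ from Lemma~\ref{lem:chord}, a contradiction.
\end{proof}

\section{The Price of Monotonicity}\label{sec:mono}

\subsection{Restricting an ordering}

We uncross a crusade by submodularity, as in~\cite{BS}. The difficulty is that intersections of connected sets may be disconnected. The next lemma shows that a searcher is freed whenever this can happen.

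\begin{lemma}\label{lem:restrict}
Let $\sigma$ be an ordering of $Y$ with prefixes $Y_i$, where $Y_0=\emptyset$, and let $X\subseteq Y$ be non-empty and connected. There is a connected set $W$ with $X\subseteq W\subseteq Y$ and $|\partial W|\leq|\partial X|$ for which the following holds. Let $\tau$ be the restriction of $\sigma$ to $W$, and let $j$ be the largest index with $Y_j\subseteq W$.
\begin{itemize}
\item[a)] The first $j$ steps of $\tau$ are those of $\sigma$. Each later step costs less than the step of $\sigma$ that adds the same vertex.
\item[b)] If $\sigma$ is connected, then every component of every prefix of $\tau$ after the $j$-th contains a vertex of $\partial W$.
\end{itemize}
\end{lemma}

\begin{proof}
Among the sets $W$ with $X\subseteq W\subseteq Y$, choose one with $|\partial W|$ minimum and, subject to this, with $|W|$ maximum. It is connected, since deleting a component that avoids $X$ would make the boundary smaller.

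A step of $\tau$ after the $j$-th adds the last vertex $v$ of some $Y_i\not\subseteq W$, and it produces the prefix $Y_i\cap W$. By the choice of $W$ we have $|\partial(Y_i\cup W)|>|\partial W|$. Lemma~\ref{lem:submod}.a now gives $\cost(Y_i\cap W,v)<\cost(Y_i,v)$. If $Y_i$ is connected, then each component of $Y_i\cap W$ has a neighbour in $Y_i\setminus W$, which proves b).
\end{proof}

\begin{lemma}\label{lem:four}
In Lemma~\ref{lem:restrict}, suppose that $\sigma$ is connected and has cost at most $k$, where $k\leq 4$. Then $W$ has a connected ordering of cost at most $k$.
\end{lemma}

\begin{proof}
Let $\tau=\langle w_1,\ldots,w_n\rangle$, with prefixes $W_p$. We may assume that $\tau$ is not connected. Let $W_s$ be its first disconnected prefix and $W_t$ the first connected prefix after it. Then $j<s<t\leq n$. Call the vertices of $\partial W$ {\em anchors}. An anchor lies in the boundary of every prefix that contains it.

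The components of $W_s$ are $W_{s-1}$ and $\{w_s\}$. By Lemma~\ref{lem:restrict}.b, the vertex $b=w_s$ is an anchor and $W_{s-1}$ contains an anchor $a$. For $s<p\leq n$, the $p$-th step costs at most $k-1\leq 3$, and this cost counts $w_p$ and all anchors in $W_{p-1}$. Hence $k=4$, the only anchors in $W_{n-1}$ are $a$ and $b$, and
\begin{equation}\label{eq:three}
\partial W_p\subseteq\{a,b,w_p\}\qquad\text{for } s<p\leq n.
\end{equation}
By Lemma~\ref{lem:restrict}.b again, $W_p$ has exactly two components for $s\leq p<t$, one containing $a$ and one containing $b$, and it is connected for all $p\geq t$. It therefore suffices to find a connected ordering of $W_t$ of cost at most 4, and then to continue with $\tau$.

Let $A\ni a$ and $B\ni b$ be the components of $W_{t-1}$, and let $v=w_t$. Then $v$ has neighbours in both $A$ and $B$. First list $A$ in the order $\tau$. The prefixes $W_p\cap A$ are connected. Their boundaries lie in $\partial W_p$, because no edge joins $A$ to $B$. So these steps cost at most 4. Next add $v$. By~\eqref{eq:three} for $p=t$, from now on $a$ is the only vertex of $A$ in the boundary.

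Let $b,b_1,\ldots,b_q$ be the vertices of $B$ in the order $\tau$. For $1\leq i<q$, applying~\eqref{eq:three} to the step that adds $b_{i+1}$ shows that all neighbours of $b_i$ are in $\{b,b_1,\ldots,b_{i+1}\}$. Applying it with $p=t$ shows that all neighbours of $b_q$ are in $B+v$. Thus $B-b$ induces disjoint paths, each made of consecutive vertices $b_i$. Since the sets $W_p\cap B$ are connected, the first vertex of each path is adjacent to $b$.

If $v$ is adjacent to $b$, continue with $b,b_1,\ldots,b_q$. Otherwise $q\geq1$ and $v$ is adjacent to $b_q$. Let $b_g,\ldots,b_q$ be the last path. Continue with $b_q,b_{q-1},\ldots,b_g$, inserting $b$ right after the first of these vertices that is adjacent to it, and finish with $b_1,\ldots,b_{g-1}$. In both cases the ordering is connected. At each step, the boundary and the new vertex lie among $a$, $v$, $b$ and the most recently added $b_i$.
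\end{proof}

An ordering of a connected set is {\em $k$-admissible} if it has cost at most $k$ and every step that starts or ends at a disconnected prefix costs at most $k-1$.

\begin{lemma}\label{lem:admissible}
If $\cms(G)\leq k$, then $G$ has a $k$-admissible ordering. If moreover $k\leq 4$, then $\cmms(G)\leq k$.
\end{lemma}

\begin{proof}
For the first statement, call a set {\em good} if it has a $k$-admissible ordering. For the second, call it good if it has a connected ordering of cost at most $k$. In both cases single vertices are good, and the following hold.
\begin{itemize}
\item[(i)] If a non-empty connected set $X$ lies in a good set, then it lies in a good set $W$ with $|\partial W|\leq|\partial X|$.
\item[(ii)] If $W$ is good, $v\notin W$ has a neighbour in $W$, and $\cost(W+v,v)\leq k$, then $W+v$ is good.
\end{itemize}
Property (i) follows from Lemma~\ref{lem:restrict}.a in the first case and from Lemma~\ref{lem:four} in the second. Property (ii) is immediate.

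Take a $k$-crusade $\langle X_0,\ldots,X_m\rangle$ of $G$. We show by induction that every $X_i$ lies in a good set. This is clear if $X_i\subseteq X_{i-1}$ or $|X_i|\leq 1$. Otherwise $X_i=X_{i-1}+v$, and (i) gives a good set $W\supseteq X_{i-1}$ with $|\partial W|\leq|\partial X_{i-1}|$. If $v\in W$ we are done. If not, Lemma~\ref{lem:submod}.b gives
\[
\cost(W+v,v)\leq\cost(X_i,v)+|\partial W|-|\partial X_{i-1}|\leq k,
\]
and $W+v$ is good by (ii). For $i=m$ we conclude that $V(G)$ is good.
\end{proof}

\subsection{The upper bound}

As in Dereniowski's proof~\cite{Dereniowski}, we grow a connected set with two fronts and keep them in balance. We record the two fronts as stacks of edges.

\begin{lemma}\label{lem:double}
If $k\geq 2$ and $G$ has a $k$-admissible ordering, then $\cmms(G)\leq 2k-2$.
\end{lemma}

\begin{proof}
Add a loop at every vertex of $G$, and let $E$ be the resulting edge set. For $F\subseteq E$, let $\lambda(F)$ be the number of vertices incident both with $F$ and with $E\setminus F$. Then $\lambda(F)=\lambda(E\setminus F)$.

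We first turn the given ordering into an ordering $e_1,\ldots,e_M$ of $E$. When a vertex $v$ is added to a prefix $S$, we list the edges between $v$ and $S$ and then the loop at $v$. If some $u\in S$ has $v$ as its only neighbour outside $S$, we list $uv$ first. Every edge prefix $F$ created in this step satisfies
\[
\lambda(F)\leq\max\{|\partial S|,\cost(S+v,v)\}\leq k.
\]
If $F$ is disconnected, then so is $S$ or $S+v$, and hence $\cost(S+v,v)\leq k-1$. In that case also $|\partial S|\leq k-1$: either $S$ is disconnected and we use the previous step, or $v$ has no neighbour in $S$ and $\partial S\subseteq\partial(S+v)$. So $\lambda(F)\leq k-1$ for every disconnected edge prefix $F$.

We now maintain a partition of $E$ into a non-empty connected set $C$ and two sequences $L$ and $R$ such that
\begin{itemize}
\item[(L)] every initial segment $L'$ of $L$ has $\lambda(L')\leq k-2$;
\item[(R)] every initial segment $R'$ of $R$ has $\lambda(R')\leq k$, and $\lambda(R')\leq k-1$ if $E\setminus R'$ is disconnected.
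\end{itemize}
These conditions imply $\lambda(C)\leq\lambda(L)+\lambda(R)\leq 2k-2$. They hold at the start, when $C=\{e_1\}$, $L$ is empty and $R=\langle e_M,\ldots,e_2\rangle$.

Suppose that $C\neq E$, and let $d=\lambda(R)-\lambda(L)$. Say that an edge {\em touches} $C$ if it has an endpoint in $V(C)$, the set of endpoints of edges of $C$. A vertex outside $V(C)$ is counted by $\lambda(R)$ exactly when it is counted by $\lambda(L)$. Hence $d$ is the number of vertices of $V(C)$ incident with $R$ minus the number incident with $L$. In particular, $d$ does not change when an edge that does not touch $C$ is moved from the end of one sequence to the end of the other.

\medskip
\noindent{\em Case 1:} $d\geq 2$, or no edge of $L$ touches $C$. Then $d\geq 1$ and some edge of $R$ touches $C$. Move edges from $R$ to $L$ until the last edge of $R$ touches $C$. After each move $\lambda(L)=\lambda(R)-d$. If $d\geq 2$, this is at most $k-2$. Otherwise $E\setminus R=C\cup L$ is disconnected, so $\lambda(R)\leq k-1$ and again $\lambda(L)\leq k-2$.

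\medskip
\noindent{\em Case 2:} $d\leq 1$ and some edge of $L$ touches $C$. Move edges from $L$ to $R$ until the last edge of $L$ touches $C$. After each move $\lambda(R)=\lambda(L)+d\leq k-1$.

\medskip
In both cases (L) and (R) are preserved, and one of the sequences now ends with an edge that touches $C$. Move this edge to $C$, and repeat until $C=E$.

Order the vertices by their first appearance in $V(C)$. This ordering is connected. When a vertex $v$ other than the first appears, its loop is not yet in $C$. So, with $S=V(C)$, every vertex of $\partial S\cup\{v\}$ is counted by $\lambda(C)$. The cost of the ordering is therefore at most $2k-2$.
\end{proof}

\subsection{The lower bound}

Fix $k\geq 5$ and put $D=2k^2$. For $1\leq m<k$, the {\em $m$-strip} is the graph on the integers $-4D,\ldots,4D$ in which two vertices are adjacent if they differ by at most $m$. Its {\em ends} are $-4D$ and $4D$. We use three properties of strips.
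\begin{itemize}
\item[(S1)] In a connected set of at most $2k$ vertices, any two vertices differ by less than $D$.
\item[(S2)] If a set $U$ avoids both ends, then at least $\min\{|U|,2m\}$ of its vertices have a neighbour in the strip outside $U$. Indeed, each of the $m$ smallest vertices of $U$ is within $m$ of the largest non-member below it, and symmetrically for the $m$ largest.
\item[(S3)] Suppose that the strip is an induced subgraph of a larger graph, that all its outside neighbours are occupied, and that one of them lies in the clean subgraph and is adjacent to $-4D$. Then $m$ further searchers can {\em sweep} the strip, cleaning all edges incident with it in a monotone and connected way. They are placed on the first $m$ vertices, and then the searcher on the smallest occupied vertex $x$ repeatedly slides to $x+m$. Whenever a vertex is reached, its edges to occupied vertices are cleaned.
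\end{itemize}

Let $N=k-3$, and let $m_i=k-2-i$ for $1\leq i\leq N$. The graph $F_k$ consists of vertices $a_0,\ldots,a_N,b$, of two $m_i$-strips $Z_i$ and $T_i$ for each $i\in\{1,\ldots,N\}$, and of the following additional edges.
\begin{itemize}
\item In $Z_i$, the vertex $0$ is joined to $a_{i-1}$, and every $x$ with $|x|\geq D$ is joined to $a_i$.
\item In $T_i$, every $x$ with $|x|\leq D$ is joined to $a_{i-1}$, and every $x$ with $|x|\leq 2D$ is joined to $a_i$.
\item The vertex $b$ is joined to $a_N$ and to the end $-4D$ of every $T_i$.
\end{itemize}
Let $G_k$ consist of two copies of $F_k$ that share the vertex $a_0$. The strip $T_i$ offers a short cut from $a_{i-1}$ to $a_i$. A non-monotone search can use it and then give it up, whereas a monotone search has to go on guarding it.

\begin{lemma}\label{lem:search}
$\cms(G_k)\leq k$.
\end{lemma}

\begin{proof}
Keep a searcher on $a_0$ throughout, and treat the two copies of $F_k$ one after the other. For $i=1,\ldots,N$, with $a_0,\ldots,a_{i-1}$ occupied, do the following. Place searchers on the vertex $0$ of $T_i$ and on $a_i$, cleaning the path of length two from $a_{i-1}$ to $a_i$. Sweep $Z_i$ and remove the sweeping searchers. This uses $(i+1)+1+m_i=k$ searchers. Now remove the searcher from $T_i$. Only the two edges of the short path are recontaminated, and the clean subgraph stays connected through $Z_i$.

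Next place a searcher on $b$ and clean $a_Nb$. For $i=N,\ldots,1$, sweep $T_i$ while $a_0,\ldots,a_i$ and $b$ are occupied. This again uses $k$ searchers. Then remove the sweeping searchers and the searcher on $a_i$, all of whose edges are now clean. Finally remove the searcher from $b$.
\end{proof}

\begin{lemma}\label{lem:lower}
$\cpw(G_k)\geq 2k-4$.
\end{lemma}

\begin{proof}
Otherwise, by Lemmata~\ref{lem:dictionary} and~\ref{lem:two}, the graph $F_k$ has a connected ordering from $a_0$ of width at most $2k-5$. Let $S^*$ be its first prefix that contains $b$ or has more than $2m_i$ vertices in some $T_i$. We only consider prefixes $S\subseteq S^*$.

For such a prefix, $|S\cap T_i|\leq 2m_i+1\leq 2k$ and $S-b$ is connected. So every component of $S\cap T_i$ contains a neighbour of $a_{i-1}$ or $a_i$. By (S1), the set $S\cap T_i$ avoids the ends of $T_i$. Also, each of $a_0,\ldots,a_N$ has more than $2k$ neighbours in some $T_i$. With (S2) we obtain the following.
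\begin{itemize}
\item[($*$)] $\partial S$ contains every $a_i$ that lies in $S$, and at least $\min\{|S\cap T_i|,2m_i\}$ vertices of each $T_i$.
\end{itemize}

\noindent{\em Claim.} If $i\geq 1$ and $a_i\in S$, then $a_{i-1}\in S$ and $S\cap T_i\neq\emptyset$.

\medskip
Consider the first step at which the claim fails. It adds some $a_i$ to a prefix $S$ with $b\notin S$. By minimality, the vertices $a_g$ in $S$ are $a_0,\ldots,a_h$ for some $h<i$, and $S$ meets $T_1,\ldots,T_h$. Being connected, $S$ meets no strip of index greater than $h+1$. Since $a_i$ has a neighbour in $S$, we get $i=h+1$. The claim fails, so $S\cap T_i=\emptyset$ and this neighbour lies in $Z_i$.

The set $U=S\cap Z_i$ is connected, and it contains $0$ and a vertex $x$ with $|x|\geq D$. By (S1), $|U|>2k$. All vertices $x\in U$ with $|x|\geq D$ are adjacent to $a_i$, so they lie in $\partial S$ and there are fewer than $2k$ of them. A path in $Z_i$ from $0$ to an end has at least $3D/m_i>2k$ such vertices. Hence $U$ avoids the ends. By (S2) and ($*$), the set $\partial(S+a_i)$ contains $2m_i$ vertices of $Z_i$, the vertices $a_0,\ldots,a_i$, and a vertex of each of $T_1,\ldots,T_{i-1}$. These are $2m_i+2i=2k-4$ vertices. This contradiction proves the claim.

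\medskip
\noindent{\em Case 1:} $b\in S^*$. The ends of the strips $T_i$ are not in $S^*$, so $a_N\in S^*$ and $b\in\partial S^*$. By the claim and ($*$), the set $\partial S^*$ also contains $a_0,\ldots,a_N$ and a vertex of each $T_i$. Hence $|\partial S^*|\geq 2N+2=2k-4$.

\medskip
\noindent{\em Case 2:} $b\notin S^*$. Then $|S^*\cap T_i|=2m_i+1$ for some $i$. One of $a_{i-1}$ and $a_i$ is in $S^*$, so $a_{i-1}\in S^*$ by the claim. Thus $\partial S^*$ contains $a_0,\ldots,a_{i-1}$ and a vertex of each of $T_1,\ldots,T_{i-1}$, which makes $2i-1$ vertices. If $a_i\in S^*$, then by ($*$) it also contains $a_i$ and $2m_i$ vertices of $T_i$. If $a_i\notin S^*$, then every component of $S^*\cap T_i$ contains a neighbour of $a_{i-1}$. By (S1), all $2m_i+1$ vertices of $S^*\cap T_i$ are then adjacent to $a_i$, and so they lie in $\partial S^*$. Either way, $|\partial S^*|\geq 2m_i+2i=2k-4$.

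\medskip
Both cases contradict the bound on the width.
\end{proof}

\subsection{Putting things together}

\begin{proof}[Proof of Theorem~\ref{thm:price}]
The upper bound follows from Lemmata~\ref{lem:admissible} and~\ref{lem:double}. The properties of $G_k$ follow from Lemmata~\ref{lem:dictionary}, \ref{lem:search} and~\ref{lem:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
We always have $\G[\cmms,k]\subseteq\G[\cms,k]$. For $k\leq 4$, the reverse inclusion is Lemma~\ref{lem:admissible}. For $k\geq 5$ we have $2k-4>k$, so $G_k$ lies in $\G[\cms,k]$ but not in $\G[\cmms,k]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
For $k\geq 3$, apply Corollary~\ref{cor:infinite}. For $k\leq 2$, Corollary~\ref{cor:finite} deals with $\cmms$ and $\cpw$, and Theorem~\ref{thm:equal} transfers the result to $\cms$.
\end{proof}

\begin{corollary}\label{cor:edge}
For every $k\geq 5$, the graph $G_k$ has a complete connected edge search with $k+1$ searchers, while every complete connected monotone edge search of $G_k$ needs at least $2k-4$ searchers. In particular, recontamination helps in connected edge searching already with seven searchers.
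\end{corollary}

\begin{proof}
One extra searcher can simulate every {\sf c}-move by sliding along the edge. Conversely, every edge search is a mixed search. For the last statement, take $k=6$.
\end{proof}

\end{document}
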